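\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\N{{\mathbb N}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\T{{\mathbb T}}
\def\Z{{\mathbb Z}}
\def\U{{\mathcal{U}}}
\def\K{{\mathcal{K}}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\rank}{\operatorname{rank}}

\numberwithin{equation}{section}

\begin{document}

\title[Subquotients without classification]{Subquotients of Hecke $C^*$-algebras without classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

The Hecke $C^*$-algebra of Bost and Connes \cite{BC} is a crossed product of $C^*(\Q/\Z)$ by the multiplicative semigroup of positive integers \cite{LR2}. It is exhausted by subalgebras $C^*(G_F)\rtimes_\alpha\N^F$ in which only the primes from a finite set $F$ appear. Extending the two-prime analysis of \cite{LPR}, Brownlowe, Larsen, Putnam and Raeburn found a composition series for each of these subalgebras \cite[Theorem~2.1]{BLPR}. The interesting pieces are crossed products by odometer actions of $\Z^k$, and their theorem says that these are finite direct sums of simple AT-algebras with real rank zero and a unique tracial state.

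This last assertion is the deep one: the crossed products arise as limits of matrix algebras over $k$-tori, and the tori have to be replaced by circles. In \cite{BLPR}, real rank zero comes from a theorem of Phillips on Cantor groupoids \cite{P}, and the AT structure from the classification theorems of Elliott and Lin. Later work of Orfanos \cite{O} and Carri\'on \cite{Car} treats odometers of many more groups, but it also rests on \cite{P} and on classification theory. For real rank zero one can use \cite{BDR} instead, and the passage from two-tori to circles is the subject of a paper of Elliott and Gong \cite{EG}. For general $k$, the proofs we know go through the reduction and classification theorems of \cite{Dad,EG2,Lin}.

Here we prove the whole theorem by constructing the circle subalgebras directly. There are two steps. First, any $k$ commuting unitaries are close to a circle algebra once enough scalar summands have been added to them; this comes from one explicit homotopy of clock and shift matrices. Second, the canonical unitaries of the odometer already contain, approximately, as many scalar summands as we like; this comes from counting the roots of a polynomial. Real rank zero follows from the second step and a $2\times2$ matrix. We use no $K$-theory, no classification or reduction theorem, and no result from \cite{BLPR} or \cite{LPR}.

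The three general facts which we quote are stated in \S\ref{prelim}. In \S\ref{series} we obtain the composition series by counting the vanishing coordinates of a point in $\prod_{p\in F}\Q_p$. The two steps above are carried out in \S\ref{structure}. A short Appendix supplies the only number theory we need.

\subsection*{Acknowledgements}
Several ideas are borrowed. Studying ideals through the dilated action goes back to Laca and Raeburn \cite{LR3}, and Kubota and Takeishi compute subquotients of Bost-Connes algebras from a similar stratification \cite{KT}. The subalgebras $A_n$ of \S\ref{odometers} are those of \cite{BLPR}. Splitting off a large finite-dimensional summand, and using it to absorb a homotopy by a telescoping sum, are standard devices in classification theory; see especially Dadarlat \cite{Dad} and Elliott and Gong \cite{EG2}. The clock and shift matrices are Voiculescu's almost commuting unitaries \cite{V}, whose relation to Bott periodicity was found by Loring and is explained in \cite{W}. Two blocks in which clock and shift exchange roles also occur in the Elliott--Evans theorem \cite{EE}. We have not found Lemma~\ref{splice}, which takes the place of the classification theorems, in the literature.

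\section{Preliminaries}\label{prelim}

For a finite set $F$ of primes we write $\Z_F=\prod_{p\in F}\Z_p$ and $\Q_F=\prod_{p\in F}\Q_p$, and $\U(\Z_F)$ for the group of units of $\Z_F$. We identify $\Z^F$ with the multiplicative group of rationals generated by $F$, and $\N^F$ with the integers in this group. The subgroup $G_F$ of $\Q/\Z$ consists of the elements with denominator in $\N^F$, and $n\in\N^F$ acts on $C^*(G_F)$ by $\alpha_n(\delta_r)=\frac1n\sum_{ns=r}\delta_s$. The dual of $G_F$ is $\Z_F$, and after Fourier transformation $\alpha_n(f)$ is the function equal to $f(n^{-1}x)$ on $n\Z_F$ and to $0$ elsewhere. If $S$ and $T$ are disjoint sets of primes, then $\Z^S$ acts on $C(\U(\Z_T))$ by $\sigma_\gamma(f)(x)=f(\gamma^{-1}x)$.

A \emph{circle algebra} is a finite direct sum of matrix algebras over $C(\T)$, and an \emph{AT-algebra} is the limit of a sequence of circle algebras. A unital $C^*$-algebra has \emph{real rank zero} if every self-adjoint element is a limit of invertible self-adjoint elements. Besides basic properties of crossed products, we use the following facts.

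\begin{enumerate}
\item[(F1)] Suppose that $\beta$ is an action of $\Z^F$ on $B$, and that $A$ is a $C^*$-subalgebra with identity $1_A$ which is invariant under $\N^F$. If $\bigcup_{n\in\N^F}\beta_n^{-1}(A)$ is dense in $B$, then $A\rtimes\N^F\cong 1_A(B\rtimes_\beta\Z^F)1_A$ \cite[\S2]{L}.
\smallskip
\item[(F2)] A separable $C^*$-algebra is AT if each finite subset can be approximated arbitrarily well inside a homomorphic image of a circle algebra (\cite[Theorem~4.3]{E}; see also \cite[\S3.2]{Ro}).
\smallskip
\item[(F3)] If $E$ and $E'$ are complex vector bundles over a $k$-torus and $\rank E+k\leq\rank E'$, then $E$ is isomorphic to a subbundle of $E'$. (This is general position; see \cite[Chapter~9, \S1]{Hus}.)
\end{enumerate}

When a countable dense subgroup $\Gamma$ of a compact abelian group $L$ acts on $L$ by translation, we write $u_\gamma$ for the canonical unitaries in $C(L)\rtimes\Gamma$. Suppose that $H$ is an open subgroup of index $N$, and choose coset representatives $\gamma_1,\dots,\gamma_N$ in $\Gamma$. The elements $u_{\gamma_i}1_Hu_{\gamma_j}^*$ form a unital system of matrix units, and $1_Hu_\gamma1_H$ is $u_\gamma1_H$ for $\gamma\in H$ and $0$ otherwise. Hence there are compatible isomorphisms
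\begin{equation}\label{induce}
\begin{aligned}
C(L)\rtimes\Gamma&\cong M_N\big(C(H)\rtimes(\Gamma\cap H)\big),\\
C(L/H)\rtimes\Gamma&\cong M_N\big(C^*(\Gamma\cap H)\big).
\end{aligned}
\end{equation}

\section{The composition series}\label{series}

The following is \cite[Theorem~2.1]{BLPR}.

\begin{theorem}\label{main}
For every nonempty finite set $F$ of primes, $C^*(G_F)\rtimes_\alpha\N^F$ has ideals $I_1\subset\dots\subset I_{|F|}$ such that
\begin{enumerate}
\item[(a)] $I_1\cong C(\U(\Z_F),\K(l^2(\N^F)))$;
\smallskip
\item[(b)] for $1\leq k<|F|$,
\[
I_{k+1}/I_k\cong\bigoplus_{S\subset F,\,|S|=k}\big(C(\U(\Z_{F\setminus S}))\rtimes_\sigma\Z^S\big)\otimes\K(l^2(\N^{F\setminus S}));
\]
\item[(c)] $(C^*(G_F)\rtimes_\alpha\N^F)/I_{|F|}\cong C(\T^F)$.
\smallskip
\end{enumerate}
The crossed products $C(\U(\Z_{F\setminus S}))\rtimes_\sigma\Z^S$ in \textnormal{(b)} are finite direct sums of simple AT-algebras, each having real rank zero and a unique tracial state.
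\end{theorem}

We begin with (a)--(c). Let $\Z^F$ act on $\Q_F$ by multiplication, and let $P$ be the characteristic function of $\Z_F$. Since $\Q_F=\bigcup_{n\in\N^F}n^{-1}\Z_F$, (F1) gives
\[
C^*(G_F)\rtimes_\alpha\N^F\cong P\big(C_0(\Q_F)\rtimes\Z^F\big)P.
\]
For $0\leq k\leq|F|+1$, the set $W_k$ of points of $\Q_F$ with fewer than $k$ vanishing coordinates is open and invariant. We put $I_k=P(C_0(W_k)\rtimes\Z^F)P$, so that $I_0=0$ and $I_{|F|+1}$ is the whole algebra. The difference $W_{k+1}\setminus W_k$ is the disjoint union of the relatively closed invariant sets
\[
X_S=\{x\in\Q_F\mid x_p=0\iff p\in S\},\qquad |S|=k.
\]
Crossed products by $\Z^F$ preserve exact sequences, and so does compression by $P$. Thus $I_{k+1}/I_k$ is the direct sum of the algebras $P(C_0(X_S)\rtimes\Z^F)P$.

Fix $S$, write $T=F\setminus S$, and identify $X_S$ with $\prod_{p\in T}\Q_p^\times$. Multiplication is a homeomorphism of $\Z^T\times\U(\Z_T)$ onto $X_S$, because the first factor is determined by the $p$-adic valuations of the product. In these coordinates $\Z^T$ translates the first factor, $\Z^S$ acts on the second, and $X_S\cap\Z_F=\N^T\times\U(\Z_T)$. Since $c_0(\Z^T)\rtimes\Z^T=\K(l^2(\Z^T))$, we obtain
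\[
P\big(C_0(X_S)\rtimes\Z^F\big)P\cong\K(l^2(\N^T))\otimes\big(C(\U(\Z_T))\rtimes_\sigma\Z^S\big).
\]
This is (a) when $k=0$, (b) when $0<k<|F|$, and (c) when $k=|F|$.

Now suppose that $S$ and $T$ are nonempty. Then $\Z^S$ embeds in $\U(\Z_T)$, and by Lemma~\ref{units} its closure $L$ contains an open subgroup $H$ of $\U(\Z_T)$ which is \emph{procyclic}, that is, the inverse limit of a sequence of finite cyclic groups. The finitely many cosets of $L$ are invariant, and each is equivariantly homeomorphic to $L$. So by \eqref{induce}, $C(\U(\Z_T))\rtimes_\sigma\Z^S$ is a finite direct sum of copies of a matrix algebra over $C(H)\rtimes\Gamma$. Here $\Gamma=\Z^S\cap H$ is dense in $H$, and is free abelian of rank $|S|$ because it has finite index in $\Z^S$. The last assertion of Theorem~\ref{main} therefore follows from Theorem~\ref{odometer} below.

\section{The structure of $C(H)\rtimes\Gamma$}\label{structure}

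\begin{theorem}\label{odometer}
Let $H$ be a procyclic group with a dense subgroup $\Gamma\cong\Z^k$, where $k\geq1$. Then $C(H)\rtimes\Gamma$ is a simple AT-algebra with real rank zero and a unique tracial state.
\end{theorem}

\subsection{Adding scalars to commuting unitaries}
A \emph{tuple} over a unital $C^*$-algebra $B$ is a list $x=(x_1,\dots,x_k)$ of elements in a specified corner of a matrix algebra over $B$; we write $1_x$ for the identity of the corner. Direct sums of tuples are formed entry by entry. We write $x\approx_\epsilon y$ if there is a matrix $s$ over $B$ with $s^*s=1_x$, $ss^*=1_y$ and $\|sx_is^*-y_i\|\leq\epsilon$ for all $i$, and $x\cong y$ when $\epsilon=0$. Errors add when we compose these relations, but do not grow when we take direct sums.

A tuple is \emph{$\delta$-commuting} if its entries are unitary in the corner and $\|[x_i,x_j]\|\leq\delta$ for all $i,j$, and \emph{commuting} if this holds with $\delta=0$. We write $x\sim_\delta y$ if a path of $\delta$-commuting tuples in one corner joins $x$ to some $y'\cong y$. This is an equivalence relation on $\delta$-commuting tuples, and it respects direct sums.

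A tuple is \emph{circular} if its entries lie in the range of a unital homomorphism from a circle algebra into the corner. Direct sums of circular tuples are circular, and so are tuples with entries in a finite-dimensional $C^*$-subalgebra. For example, $\lambda\in\T^k$ and a projection $p$ give a circular tuple $\lambda p=(\lambda_1p,\dots,\lambda_kp)$; a finite direct sum of these is said to have \emph{finite spectrum}.

All these notions are preserved by homomorphisms. Every commuting $k$-tuple is a homomorphic image of the tuple $z=(z_1,\dots,z_k)$ of coordinate functions in $C(\T^k)$, so it will suffice to prove statements about commuting tuples for $z$.

\begin{prop}\label{stable}
For each $\epsilon>0$ there are points $\lambda^1,\dots,\lambda^m\in\T^k$ such that every commuting $k$-tuple $v$ satisfies
\[
v\oplus\lambda^11_v\oplus\dots\oplus\lambda^m1_v\approx_\epsilon c
\]
for some circular tuple $c$.
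\end{prop}

We prove this first up to homotopy, by removing one variable at a time. Put $\omega_n=e^{2\pi i/n}$ and $\Omega_n=\diag(1,\omega_n,\dots,\omega_n^{n-1})$. For a unitary $w$, let $\Sigma_n(w)$ be the $n\times n$ matrix with $w$ in the top right corner, $1$ on the subdiagonal, and $0$ elsewhere. Then $\Omega_n\Sigma_n(w)=\omega_n\Sigma_n(w)\Omega_n$. A $(k-1)$-tuple $w$ of unitaries gives two $k$-tuples in $M_n(C^*(w))$,
\begin{align*}
\Phi_n(w)&=(\Omega_n,\ \Sigma_n(w_1),\ w_2,\dots,w_{k-1}),\\
\Psi_n(w)&=(\Sigma_n(w_1),\ \Omega_n^*,\ w_2,\dots,w_{k-1}),
\end{align*}
where $w_2,\dots,w_{k-1}$ act diagonally. The operations $\Phi_n$ and $\Psi_n$ preserve circularity and, up to $\cong$, direct sums. When $2\pi/n\leq\delta$ they also preserve $\delta$-commutation and the relation $\sim_\delta$.

\begin{lemma}\label{splice}
Suppose $k\geq2$, $0<\delta\leq1$ and $n\geq30/\delta$. Then there are commuting $(k-1)$-tuples $w,w'$ over $C(\T^k)$ such that
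\[
z\oplus\Psi_n(w)\sim_\delta\Phi_{n+1}(w').
\]
\end{lemma}

\begin{proof}
The idea is to splice one more point into a cycle of length $n$. Put $N=n+1$, and let $e_0,\dots,e_n$ be the standard basis of $\C^N$. Choose a path $R_s$, $0\leq s\leq1$, of unitaries which fix $e_1,\dots,e_{n-1}$, running from $1$ to the transposition of $e_0$ and $e_n$. Define
\[
U_s=\diag\big(e^{2\pi ij/(n+s)}\big)_{j=0}^n,\qquad V_s=R_s\big(\Sigma_n(1)\oplus z_2\big).
\]
Then
\[
(U_0,V_0)=(\Omega_n\oplus1,\ \Sigma_n(1)\oplus z_2),\qquad (U_1,V_1)=(\Omega_N,\ \Sigma_N(z_2)).
\]
Since $R_s$ commutes with $U_0$, we have $V_s^*U_0V_s=\omega_n\Omega_n\oplus1$. Both this matrix and $U_s$ are within $2\pi/n$ of $U_0$, so $\|V_s^*U_sV_s-U_s\|\leq6\pi/n<1$. We now drop the subscript $s$. The principal logarithm gives a self-adjoint matrix $K$, continuous in $(s,z_2)$, such that $V^*UV=e^{iK}U$ and $\|K\|\leq3\pi^2/n\leq\delta$.

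We interpolate between the conjugates of $U$ by setting
\[
U(j+\theta)=V^{-j}e^{i\theta K}UV^j\qquad(j\in\Z,\ 0\leq\theta\leq1).
\]
This is a $\delta$-Lipschitz function of $t=j+\theta\in\R$, and $U(t+1)=V^*U(t)V$. In particular $\|[U(t),V]\|=\|U(t+1)-U(t)\|\leq\delta$.

Parametrise the first coordinate of $\T^k$ by $z_1=e^{-2\pi it/N}$. Let $E$ be the Hermitian vector bundle over $[0,1]\times\T^k$ obtained from the trivial bundle with fibre $\C^N$ over $[0,1]\times\R\times\T^{k-1}$ by the identification
\[
(t,\xi)\equiv(t+N,\ z_2^NV^{-N}\xi).
\]
Because $U(t+N)=V^{-N}U(t)V^N$, the formulas
\[
a=z_1U(t),\qquad b=V
\]
define unitary endomorphisms of $E$, and $(a,b,z_3,\dots,z_k)$ is $\delta$-commuting. A Hermitian bundle over $[0,1]\times\T^k$ is isomorphic to one pulled back from $\T^k$. Hence the restrictions of this tuple to $s=0$ and to $s=1$ are tuples over $C(\T^k)$ which are related by $\sim_\delta$. It remains to identify them.

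At $s=1$ we have $U(t)=e^{2\pi it/N}\Omega_N$, so $a^N=1$ and $ab=\omega_Nba$. Let $q$ be the spectral projection of $a$ at $1$. For $0\leq j<N$, the partial isometry $b^jq$ carries $q$ onto the spectral projection at $\omega_N^j$. With respect to these partial isometries, $a$ has matrix $\Omega_N$ and $b$ has matrix $\Sigma_N(b^Nq)$. So the tuple is isomorphic to $\Phi_N(w')$, where $w'=(b^Nq,z_3q,\dots,z_kq)$.

At $s=0$ we have $U(t)=e^{2\pi it/n}\Omega_n\oplus1$, and $E$ splits accordingly. On the last summand the gluing map is $z_2^Nz_2^{-N}=1$, and the tuple is $z$. On the first summand $b^n=1$ and $ab=\omega_nba$. The previous argument, with the roles of $a$ and $b$ exchanged, shows that this summand is isomorphic to $\Psi_n(w)$ for a commuting tuple $w$.
\end{proof}

\begin{lemma}\label{homotopy}
Let $0<\delta\leq1$. For every commuting $k$-tuple $v$ there are circular $\delta$-commuting tuples $x$ and $y$ such that $v\oplus x\sim_\delta y$.
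\end{lemma}

\begin{proof}
A single unitary is circular, so for $k=1$ we take $1_x=0$ and $y=v$. For $k\geq2$ we may assume that $v=z$. Choose $n,w,w'$ as in Lemma~\ref{splice}, and write $\Psi=\Psi_n$ and $\Phi=\Phi_{n+1}$. By induction on $k$, there are circular $\delta$-commuting tuples with $w\oplus x\sim_\delta y$ and $w'\oplus x'\sim_\delta y'$. Then
\begin{align*}
z\oplus\Psi(y)\oplus\Phi(x')&\sim_\delta z\oplus\Psi(w)\oplus\Psi(x)\oplus\Phi(x')\\
&\sim_\delta\Phi(w')\oplus\Phi(x')\oplus\Psi(x)\sim_\delta\Phi(y')\oplus\Psi(x),
\end{align*}
and $\Psi(y)\oplus\Phi(x')$ and $\Phi(y')\oplus\Psi(x)$ are circular.
\end{proof}

To pass from homotopy to approximation, we need to know that every almost commuting tuple is nearly a summand of a fixed scalar one.

\begin{lemma}\label{complement}
For each $\epsilon>0$ there are $\delta\in(0,1]$ and a commuting $k$-tuple $\eta$ in some $M_d(\C)$ with the following property: for every $\delta$-commuting $k$-tuple $x$ there is a tuple $x'$ in $M_{d-1}(C^*(x))$ such that $x\oplus x'\approx_\epsilon\eta\otimes1_x$.
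\end{lemma}

\begin{proof}
Choose an integer $r\geq2$, and then $\delta$, so that $2r^{-1/2}+kr\delta\leq\epsilon/2$. Put $d=r^k$ and index coordinates by $J=\{0,\dots,r-1\}^k$. Define $\eta_i$ by $(\eta_i\xi)_j=\xi_{j'}$, where $j'$ is obtained by adding $1$ to $j_i$ modulo $r$. Write $x^j=x_1^{j_1}\cdots x_k^{j_k}$, and consider the column $\xi=d^{-1/2}(x^j)_{j\in J}$. We have $\|x^{j'}-x^jx_i\|\leq kr\delta$ unless $j_i=r-1$, and these exceptions form a fraction $1/r$ of $J$. Hence
\[
\|\eta_i^*\xi-\xi x_i^*\|=\|\eta_i\xi-\xi x_i\|\leq kr\delta+2r^{-1/2}\leq\epsilon/2.
\]
Now $\xi$ is the first column of a unitary $W\in M_d(C^*(x))$: multiply $\diag(x^j)$ by a scalar unitary whose first column is constant. The estimate says that the first row and the first column of $W^*\eta_iW$ are each within $\epsilon/2$ of $(x_i,0,\dots,0)$. So we can take $x_i'$ to be the lower right block of $W^*\eta_iW$.
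\end{proof}

\begin{proof}[Proof of Proposition~\ref{stable}]
We may assume that $v=z$. Take $\delta$ and $\eta$ from Lemma~\ref{complement}, and then $x$ and $y$ from Lemma~\ref{homotopy}. Subdividing the homotopy, we find $\delta$-commuting tuples $y^{(0)},\dots,y^{(l)}$ in one corner, with consecutive terms within $\epsilon$ of each other, such that $y^{(0)}=z\oplus x$ and $y^{(l)}\cong y$. Let $\zeta$ be the direct sum of $l$ copies of $\eta\otimes1_y$. With primes denoting the complements from Lemma~\ref{complement}, we have
\begin{align*}
z\oplus x\oplus\zeta&\approx_\epsilon y^{(0)}\oplus\bigoplus_{j=1}^l\big(y^{(j)}\oplus y^{(j)\prime}\big)
\cong y^{(l)}\oplus\bigoplus_{j=1}^l\big(y^{(j-1)}\oplus y^{(j)\prime}\big)\\
&\approx_\epsilon y^{(l)}\oplus\bigoplus_{j=1}^l\big(y^{(j)}\oplus y^{(j)\prime}\big)\approx_\epsilon y\oplus\zeta.
\end{align*}
Adding the complement $x'$ of $x$ gives
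\[
z\oplus(\eta\otimes1_x)\oplus\zeta\approx_{4\epsilon}y\oplus x'\oplus\zeta.
\]
The right-hand side is circular, because $x'$ consists of matrices over $C^*(x)$. The left-hand side has the form $z\oplus(\eta\otimes q)$ for a projection $q$ in some $M_n(C(\T^k))$. We add the circular tuple $\eta\otimes(1_n-q)$ to both sides and diagonalise $\eta\otimes1_n$. This proves the proposition with $4\epsilon$ in place of $\epsilon$.
\end{proof}

\subsection{Finding the scalars in an odometer}\label{odometers}
Let $H$ and $\Gamma$ be as in Theorem~\ref{odometer}, and put $A=C(H)\rtimes\Gamma$. A basis of $\Gamma$ gives a commuting tuple $u=(u_1,\dots,u_k)$ in $A$, which we call \emph{canonical}, and identifies $C^*(\Gamma)$ with $C(\T^k)$. Choose a decreasing sequence of open subgroups $H_n$ with trivial intersection, and put $\Gamma_n=\Gamma\cap H_n$. The subalgebras $A_n=C(H/H_n)\rtimes\Gamma$ increase and have dense union in $A$.

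We need a concrete picture of $A_n$. Let $N=|H/H_n|$, let $G\subset\T^k$ be the annihilator of $\Gamma_n$, which has order $N$, and let $\mathcal E_n$ denote averaging over $G$ on $C(\T^k)$. The projection $e=1_{H_n}$ is full in $A_n$, and
\[
A_ne=C(\T^k)e,\qquad eA_ne=C(\T^k/G)e,\qquad efe=\mathcal E_n(f)e.
\]
Thus $A_n$, acting on $A_ne$, is the endomorphism algebra of the vector bundle over the torus $\T^k/G$ whose fibre at a coset $Y$ is $l^2(Y)$. The sections of this bundle are the functions in $C(\T^k)$, and $u_i$ acts as multiplication by $z_i$.

As $n\to\infty$ we have $N\to\infty$, and $\mathcal E_n(f)\to\int f$ uniformly for every $f\in C(\T^k)$. Indeed, this holds for characters because $\bigcap_n\Gamma_n$ is trivial.

\begin{lemma}\label{absorb}
Given $\lambda^1,\dots,\lambda^m\in\T^k$ and $\epsilon>0$, there are commuting tuples $v$ and $\zeta$ over $A$ such that $\zeta$ has finite spectrum and
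\[
u\approx_\epsilon v\oplus\lambda^11_v\oplus\dots\oplus\lambda^m1_v\oplus\zeta.
\]
\end{lemma}

\begin{proof}
Choose an integer $r\geq2$ with $3\pi/r\leq\epsilon$, and let $\Lambda$ be the set of points in $\T^k$ whose coordinates are $r$th roots of unity. Choose $c<r^{-k}$ so close to $r^{-k}$ that $m(1-r^kc)<c$. Take disjoint closed arcs centred at the $r$th roots of unity, so long that their products $O_\mu$, $\mu\in\Lambda$, have Haar measure greater than $c$. There is a continuous map $\kappa:\T\to\T$ which collapses each arc to its centre and moves no point by more than $2\pi/r$. The commuting tuple $\tilde u=(\kappa(u_1),\dots,\kappa(u_k))$ is within $2\pi/r$ of $u$.

Pick continuous functions $h_\mu:\T^k\to[0,1]$ supported in $O_\mu$ with $\int h_\mu>c$. Fix $n$ so large that $\mathcal E_n(h_\mu)>c$ everywhere for each $\mu$, and
\begin{equation}\label{ranks}
m(1-r^kc)N+k\leq cN.
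\end{equation}
Then every coset of $G$ contains at least $\rho=\lceil cN\rceil$ points at which $h_\mu\neq0$. The group $\Gamma/\Gamma_n\cong H/H_n$ is cyclic, and a representative of a generator is a character $\chi$ of $\T^k$ which is injective on each coset of $G$. A nonzero polynomial of degree less than $\rho$ has fewer than $\rho$ roots, so the sections
\[
h_\mu,\ h_\mu\chi,\ \dots,\ h_\mu\chi^{\rho-1}
\]
are linearly independent in every fibre. Let $p_\mu\in A_n$ be the projection onto the subbundle they span.

The $p_\mu$ are mutually orthogonal because the $O_\mu$ are disjoint, and $\tilde u$ acts on the range of $p_\mu$ as the scalar tuple $\mu$. With $p=1-\sum_\mu p_\mu$ and $v=\tilde up$, we therefore have
\[
\tilde u\cong v\oplus\bigoplus_{\mu\in\Lambda}\mu p_\mu.
\]
The rank of $p$ is $N-r^k\rho\leq(1-r^kc)N$. By \eqref{ranks} and (F3), each $p_\mu$ dominates $m$ mutually orthogonal copies of $p$. For $1\leq j\leq m$, choose $\mu\in\Lambda$ whose coordinates are within $\pi/r$ of those of $\lambda^j$, and replace $\mu$ by $\lambda^j$ on the $j$th copy of $p$ under $p_\mu$. The unchanged parts of the summands $\mu p_\mu$ make up $\zeta$.
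\end{proof}

\begin{proof}[Proof of Theorem~\ref{odometer}]
We first show that $A$ is AT. By \eqref{induce}, we can identify the inclusion $A_n\subset A$ with
\begin{equation}\label{stage}
M_N(C^*(\Gamma_n))\subset M_N(B),\qquad B=C(H_n)\rtimes\Gamma_n.
\end{equation}
The pair $(H_n,\Gamma_n)$ again satisfies the hypotheses of the theorem; we now write $u$ for a canonical tuple of $B$. Given $\epsilon>0$, take the points $\lambda^j$ from Proposition~\ref{stable} and apply Lemma~\ref{absorb} to $B$. Together these show that $u$ is within $2\epsilon$ of a circular tuple in $B$. Every finite subset of $A$ is close to a set of matrices of polynomials in the $u_i$ and $u_i^*$, for some $n$. Taking $\epsilon$ small, we can approximate this set inside $M_N(D)$, where $D\subset B$ is a homomorphic image of a circle algebra. So $A$ is AT by (F2).

For real rank zero, it suffices to approximate a self-adjoint element of $A_n$. In the picture \eqref{stage} this element is $f(u)$ for a self-adjoint $f\in C(\T^k,M_N(\C))$. If it is not invertible, then the matrix $f(\lambda)$ is singular for some $\lambda\in\T^k$. Apply Lemma~\ref{absorb} to $B$ with $m=N$ and every $\lambda^j$ equal to $\lambda$. The $N$ copies of $f(\lambda)\otimes1_v$ contain a zero summand on $N$ copies of $1_v$, which is the size of $f(v)$. So $f(u)$ is as close as we like to an element isomorphic to
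\[
\begin{pmatrix}f(v)&0\\0&0\end{pmatrix}\oplus g,
\]
where $g$ is self-adjoint with finite spectrum. For all sufficiently small $t>0$, the self-adjoint element
\[
\begin{pmatrix}f(v)&t\\t&0\end{pmatrix}\oplus(g+t)
\]
is invertible. Thus $A$ has real rank zero.

Finally, let $\tau$ be the faithful tracial state on $A$ given by Haar measure and the canonical expectation onto $C(H)$. Consider a finite sum $a=\sum f_\gamma u_\gamma$ with locally constant coefficients. Choose $n$ so that each $f_\gamma$ lies in $C(H/H_n)$, and no $\gamma\neq1$ occurring in the sum lies in $H_n$. Averaging the conjugates of $a$ by the characters of $H/H_n$ gives $f_1$, and averaging $u_\gamma f_1u_\gamma^*$ over $\Gamma/\Gamma_n$ gives $\tau(a)1$. By density, $\tau(a)1$ lies in the closed convex hull of the unitary conjugates of $a$ for every $a\in A$. Hence every tracial state equals $\tau$, and a closed ideal containing $a\neq0$ contains the invertible element $\tau(a^*a)1$.
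\end{proof}

With this, Theorem~\ref{main} is proved.

\begin{remark}
The subquotients of the Bost-Connes algebra itself involve $C(\U(\Z_T))\rtimes_\sigma\Z^S$ with $T$ finite and nonempty and $S$ the set of all other primes \cite[Theorem~4.1]{BLPR}. This algebra is the closure of the increasing union of the crossed products by $\Z^{S'}$ for nonempty finite $S'\subset S$. So it too is AT with real rank zero, by Theorem~\ref{main} and (F2), and no estimate of dimension growth is needed.
\end{remark}

\appendix
\section{The powers of a prime in a group of units}

\begin{lemma}\label{units}
Let $T$ be a nonempty finite set of primes and $q$ a prime not in $T$. Then the closure of $q^\Z$ in $\U(\Z_T)$ contains an open procyclic subgroup of $\U(\Z_T)$.
\end{lemma}

\begin{proof}
Put $m=\prod_{p\in T}p$, and choose a power $a>1$ of $q$ with $a\equiv1\pmod{m^2}$. Write $v_p$ for the $p$-adic valuation. If $b>1$ and $b\equiv1\pmod{p^2}$, the binomial theorem gives $v_p(b^p-1)=v_p(b-1)+1$, and $v_p(b^j-1)=v_p(b-1)$ when $p\nmid j$. Hence
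\[
v_p(a^j-1)=v_p(a-1)+v_p(j)\qquad(p\in T,\ j\geq1).
\]
Let $d=\prod_{p\in T}p^{v_p(a-1)}$, and let $H$ be the open subgroup $1+d\Z_T$. The formula shows that $a$ has order $m^l$ in $H/(1+dm^l\Z_T)$, and this group has exactly $m^l$ elements. Since $H$ is the inverse limit of these quotients, it is procyclic, and $a^\Z$ is dense in it.
\end{proof}

\end{document}
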